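\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tf}{T_{\text{f}}}
\newcommand{\eq}{\text{eq}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Non-equilibrium Thermodynamics of the Tool-Narayanaswamy Formalism: Entropy, Relaxation Spectrum and Fictive Temperature in Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply the second law to the complete Tool-Narayanaswamy equations, with memory, for arbitrary histories and an arbitrary enthalpy function $H(T,\Tf)$. For every finite relaxation spectrum we construct the entropy in closed form, prove that its production is non-negative, and show that additivity and scale covariance make it unique. An entropy exists for all materials exactly when the relaxation function is completely monotone. For a given material of the usual additive type, the Kohlrausch function is allowed exactly when its exponent is at most one. For stretched relaxation, we find the necessary and sufficient conditions under which one fictive temperature can govern both enthalpy and volume. They are stronger than a Prigogine-Defay ratio of unity.
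\end{abstract}
\maketitle

\section{Introduction}

A supercooled liquid whose surroundings are cooled gives up part of its enthalpy at once and the rest slowly. The slow part depends on the entire thermal history. A glass that happens to have its equilibrium value of some property can even move away from that value before returning to it \cite{Ritland}. The standard description of this behavior is due to Tool and Narayanaswamy (TN) \cite{Tool,Nara}. The structure is labeled by a \emph{fictive temperature} $\Tf$, which follows the temperature through a linear memory integral in a \emph{material time}. With a stretched exponential for the memory \cite{Moynihan}, these equations are in routine use; see \cite{Dyre} for a recent review.

The TN equations give the enthalpy but contain no entropy. Gujrati \cite{G1} sought to base them on the second law. He considered a quench, took the glass to be in internal equilibrium, and obtained a relation of Narayanaswamy's form between an instantaneous temperature, the temperature of the medium and the fictive temperature. He also argued that energy and volume share one fictive temperature. The treatment was later extended to a hierarchy of internal variables \cite{G2}, but the memory integral does not enter it. Entropies are known for a single exponential relaxation \cite{DJ,Moller,Garden}, and for models in which each relaxation mode carries its own share of the enthalpy \cite{Xiao}. The latter reproduce the TN enthalpy only if it is linear in $\Tf$. Real glass formers have both a broad spectrum and a temperature-dependent heat capacity, and we know of no entropy for the TN equations in this case.

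Several questions therefore remain. Do the equations, as they are actually used, obey the second law? If so, what is the entropy, and is there only one? Which memory functions are permitted? When can energy and volume have a common fictive temperature? We answer these questions without assuming internal equilibrium or a small departure from equilibrium. The closest mathematical precedent is a theorem of Loewner \cite{Loewner,Benson}. Up to a sign convention, it says that the closed curves traced by a periodic signal and its convolution with a kernel all have non-negative winding numbers exactly when the kernel is completely monotone. It bears on the part of our work that concerns cycles, and we indicate its role where it arises.

Section~\ref{S2} puts the second law in a convenient form and shows that two natural candidates for the entropy fail. We construct the entropy in Sect.~\ref{S3} and prove its uniqueness in Sect.~\ref{S4}. Section~\ref{S5} determines the permitted relaxation functions, and Sect.~\ref{S6} treats changes of pressure. We close with a comparison with other approaches.

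\section{Consequences of the Second Law\label{S2}}

The sample is placed in a large medium of temperature $T$. The pressure is fixed until Sect.~\ref{S6}. The TN equations are
\begin{gather}
H=H(T,\Tf),\qquad d\xi=\gamma(T,\Tf)\,dt,\label{TN1}\\
\Tf(\xi)=T(\xi)-\int_{-\infty}^{\xi}M(\xi-\xi')\,dT(\xi')=\int_0^\infty m(s)\,T(\xi-s)\,ds.\label{TN2}
\end{gather}
Here $\xi$ is the material time, and a dot will denote $d/d\xi$. The clock rate $\gamma$ is any positive continuous function. Narayanaswamy's choice is $\gamma\propto\exp[-xB/T-(1-x)B/\Tf]$. The relaxation function is $M(\xi)=\int_\xi^\infty m(s)\,ds$, where $m\geq0$ is continuous for $s>0$ and $M(0)=1$. It is \emph{completely monotone} if
\begin{equation}
M(\xi)=\int e^{-r\xi}\,dw(r)\label{CM}
\end{equation}
for a probability distribution $w$ of positive rates $r$.

Temperatures lie in a window $I=(T_-,T_+)$ with $T_->0$, which may be wide or narrow. A \emph{material} is a smooth function $H$ on the closed square $\bar I\times\bar I$. Its equilibrium enthalpy is $H_\eq(T)=H(T,T)$, and $dS_\eq=dH_\eq/T$. In applications $H$ usually has the \emph{additive} form
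\begin{equation}
H=H_{\text{g}}(T)+h(\Tf),\qquad C_{\text{g}}=H_{\text{g}}',\qquad \Delta C=h'>0.\label{add}
\end{equation}

A \emph{history} is a piecewise smooth function $T(\xi)$ in $I$ that is constant in the remote past and has finitely many jumps in any bounded interval. A jump is the limit of a fast ramp, so integrals across it are taken at fixed $\Tf$. A \emph{cycle} is a history that returns to its initial temperature and stays there.

The entropy of the medium changes by $-dH/T$. The second law for the sample and the medium together is thus $\Delta S\geq\int dH/T$. Let $G=H-TS$, and introduce the reduced excess Gibbs free energy
\begin{equation}
A\equiv\frac{G-G_\eq(T)}{T}=\frac{H-H_\eq(T)}{T}-S+S_\eq(T).\label{Adef}
\end{equation}
Differentiation gives the identity
\begin{equation}
dA=R(T,\Tf)\,dT-\Bigl(dS-\frac{dH}{T}\Bigr),\label{ident}
\end{equation}
where
\begin{equation}
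R(a,b)\equiv\frac{H(a,a)-H(a,b)}{a^2}=\int_b^a\mu(a,b')\,db',\qquad
\mu(a,b)\equiv\frac{1}{a^2}\frac{\partial H(a,b)}{\partial b}.\label{Rmu}
\end{equation}
The second law becomes
\begin{equation}
A(\xi_2)-A(\xi_1)\leq\int_{\xi_1}^{\xi_2}R(T,\Tf)\,dT\qquad(\xi_1<\xi_2).\label{law}
\end{equation}
We call an entropy \emph{admissible} if its $A$ is determined by the past history, is non-negative, vanishes in equilibrium, and obeys (\ref{law}) along every history. If one exists, every cycle satisfies the Clausius inequality
\begin{equation}
\mathcal W\equiv-\oint\frac{dH}{T}=\oint R\,dT\geq0.\label{Clausius}
\end{equation}
Three points should be noted before we go on.

\begin{enumerate}
\item The clock is absent from (\ref{TN2}) and (\ref{law}), and every history can be realized with every clock by setting $dt=d\xi/\gamma$. Thus the second law can neither select the Arrhenius form of $\gamma$ nor restrict $x$. What it restricts is $M$ and the \emph{weight} $\mu$.

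\item If $\mu>0$, no function of $T$ and $\Tf$ alone is an admissible entropy unless $M$ is a single exponential. To see this, jump from equilibrium at $b$ to $a\neq b$ and straight back. Then (\ref{law}) gives $A(a,b)\geq\int_b^aR(a',b)\,da'>0$. Next, jump from equilibrium at $T'$ to $T''$, wait for a material time $\xi_w$, and set $T$ equal to the value that $\Tf$ has reached. Afterwards
\[
\Tf-T=(T'-T'')\,[M(\xi_w+\xi)-M(\xi_w)M(\xi)].
\]
For a non-exponential $M$ this is nonzero for some $\xi_w$ and $\xi$. So $A$ would rise from zero at constant $T$, contrary to (\ref{law}).

\item Giving each relaxation mode its equilibrium entropy fails as well. Let $M=\sum_jw_je^{-r_j\xi}$, so that $\Tf=\sum_jw_jT_j$ with $\dot T_j=r_j(T-T_j)$ \cite{KAHR}. For (\ref{add}), try the configurational entropy $\sum_jw_j\int^{T_j}\Delta C(a)\,da/a$. With the common form $\Delta C=K_0/T$ and small $\delta_j=T_j-T$, its production is, to leading order,
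\[
\frac{K_0}{T^3}\sum_jw_jr_j\,\delta_j\Bigl(2\delta_j-\sum_iw_i\delta_i\Bigr).
\]
For two modes of equal weight with $\delta_2=5\delta_1$, this is $K_0\delta_1^2(35r_2-r_1)/2T^3$, which is negative when $r_1>35r_2$.
\end{enumerate}

\section{Non-equilibrium Entropy\label{S3}}

We begin with a finite spectrum, $M=\sum_{j=1}^nw_je^{-r_j\xi}$, with $w_j>0$ and distinct $r_j>0$. The first step is to replace the $n$ parallel modes by $n$ layers in series. The layers have temperatures $\theta_1,\dots,\theta_n$, and only the first touches the medium, $\theta_0\equiv T$:
\begin{equation}
f_k\dot\theta_k=J_k-J_{k+1},\qquad J_k=g_k(\theta_{k-1}-\theta_k),\qquad J_{n+1}=0,\qquad \Tf=\sum_{k=1}^nf_k\theta_k.\label{ladder}
\end{equation}
There are constants $f_k,g_k>0$ with $\sum_kf_k=1$ for which (\ref{ladder}) reproduces (\ref{TN2}) exactly. This is the classical ladder of Stieltjes and Cauer \cite{Cauer}, whose construction we recall.

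Let $Y_k(z)$ be the ratio of the Laplace transforms of $J_k$ and $\theta_{k-1}$, with temperatures measured from their initial value. Then (\ref{ladder}) says that
\begin{equation}
\frac1{Y_k}=\frac1{g_k}+\frac1{f_kz+Y_{k+1}},\qquad Y_{n+1}=0.\label{cf}
\end{equation}
Since $\dot\Tf=J_1$, we need $Y_1=\sum_jw_jr_jz/(z+r_j)$. Suppose that $Y_k$ is a positive combination of $N$ terms $z/(z+r)$ with distinct $r>0$. It increases between its poles, so it vanishes at $0$ and at $N-1$ negative points. Hence $1/Y_k=1/g_k+Z$, where $g_k=Y_k(\infty)$ and $Z$ is a sum of $N$ simple poles with positive residues. In turn, $Z$ decreases between its poles and has $N-1$ negative zeros. So $1/Z$ has negative residues, vanishes at $0$, and grows like $f_kz$ with $f_k>0$. Thus $1/Z=f_kz+Y_{k+1}$, with $Y_{k+1}$ of the same type and $N-1$ terms. The process ends after $n$ steps, and $\sum_kf_k=Y_1'(0)=1$.

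Each $\theta_k$ moves toward a weighted mean of its neighbors, so all of them stay in $I$. If $T$ is held fixed, they all tend to $T$. We call $\theta=(\theta_0,\dots,\theta_n)$ the \emph{state}.

Now imagine preparing this state by successive freezing. Start from equilibrium at $\theta_n$ and freeze layer $n$. Bring the medium and the other layers together to $\theta_{n-1}$ and freeze layer $n-1$. Continue until all layers are frozen and the medium is at $T$. During stage $k$, the common temperature $a$ of the unfrozen part runs from $\theta_k$ to $\theta_{k-1}$, and the fictive temperature is
\begin{equation}
b_k(a)=F_{k-1}\,a+U_k,\qquad F_{k-1}\equiv\sum_{j=1}^{k-1}f_j,\qquad U_k\equiv\sum_{j=k}^nf_j\theta_j.\label{bk}
\end{equation}
Observe that
\begin{equation}
b_n(\theta_n)=\theta_n,\qquad b_{k+1}(\theta_k)=b_k(\theta_k),\qquad b_1=\Tf.\label{join}
\end{equation}
The stages therefore join into a polygonal path $\Gamma$ in the square $I\times I$, running from the equilibrium line to the actual point $(T,\Tf)$. We define the entropy by integrating $dH/T$ along it:
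\begin{equation}
S=S_\eq(\theta_n)+\sum_{k=1}^n\int_{\theta_k}^{\theta_{k-1}}\frac1a\,\frac{d}{da}H\bigl(a,b_k(a)\bigr)\,da.\label{S}
\end{equation}
The freezing only motivates this definition. The actual dynamics cannot freeze one layer at a time, so the second law still has to be proved.

Integrating (\ref{ident}) along $\Gamma$, where $dS=dH/T$ by construction, we obtain
\begin{equation}
A=\sum_{k=1}^n\int_{\theta_k}^{\theta_{k-1}}R\bigl(a,b_k(a)\bigr)\,da.\label{A}
\end{equation}
Let the state vary. By (\ref{join}), the terms from the limits of integration cancel in pairs, except at the two ends of $\Gamma$. One end gives $R(\theta_n,\theta_n)=0$, and the other gives $R(T,\Tf)\,dT$. The integrands vary only through $U_k$, and $\partial R/\partial b=-\mu$. Hence
\begin{equation}
dA=R\,dT-\sum_kX_k\,dU_k,\qquad X_k\equiv\int_{\theta_k}^{\theta_{k-1}}\mu\bigl(a,b_k(a)\bigr)\,da.\label{dA}
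\end{equation}
Comparison with (\ref{ident}) gives a Gibbs relation of de Donder's type,
\begin{equation}
dS=\frac{dH}{T}+\sum_kX_k\,dU_k.\label{Gibbs}
\end{equation}
Summing (\ref{ladder}) over layers $k$ to $n$ shows that $\dot U_k=J_k$. The entropy produced per unit material time is therefore
\begin{equation}
\sigma=\sum_{k=1}^ng_k\,(\theta_{k-1}-\theta_k)\int_{\theta_k}^{\theta_{k-1}}\mu\bigl(a,b_k(a)\bigr)\,da.\label{sigma}
\end{equation}
If $\mu\geq0$, every term is non-negative, and (\ref{law}) follows. At fixed $T$, $A$ decreases to zero, so $A\geq0$ in every state.

We can also estimate $A$. For $\mu=1$, (\ref{A}) equals $\frac12\sum_kf_k\delta_k^2$, where now $\delta_k=\theta_k-T$. The vector $\delta$ obeys $\dot\delta=-L\delta-\dot T\,\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. The matrix $L$ is symmetric in the scalar product with weights $f_k$, and $\langle\mathbf 1,e^{-L\xi}\mathbf 1\rangle=M(\xi)$. Since $A$ is linear in $\mu$ and non-negative for $\mu\geq0$, we get
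\begin{equation}
\tfrac12\mathcal V\min\mu\leq A\leq\tfrac12\mathcal V\max\mu,\qquad
\mathcal V\equiv\sum_kf_k\delta_k^2=\iint M(2\xi-\xi'-\xi'')\,dT(\xi')\,dT(\xi''),\label{bounds}
\end{equation}
the integrals running over the past.

Now let $M$ be any completely monotone function. Choose finite spectra that converge weakly to $w$. Their relaxation functions converge to $M$ pointwise and, being monotone with a continuous limit, uniformly. For a fixed history, (\ref{TN2}) then shows that their fictive temperatures converge uniformly on bounded intervals. So the right side of (\ref{law}) converges. Let $A$ be the upper limit of the corresponding functions (\ref{A}). Both (\ref{law}) and (\ref{bounds}) pass to the upper limit. In particular, $A$ is finite and non-negative, and it tends to zero when $T$ is held fixed. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{If $M$ is completely monotone and $\partial H/\partial\Tf\geq0$, the TN equations have an admissible entropy for every clock. For a finite spectrum it is given by (\ref{S}), and its production by (\ref{sigma}).}\medskip

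For an additive material, (\ref{S}) needs only the measured heat capacities and the spectrum:
\begin{equation}
S=S_\eq(\theta_n)+\int_{\theta_n}^{T}\frac{C_{\text{g}}(a)}{a}\,da+\sum_{k=2}^nF_{k-1}\int_{\theta_k}^{\theta_{k-1}}\frac{\Delta C\bigl(b_k(a)\bigr)}{a}\,da.\label{Sadd}
\end{equation}
When $n=1$, we have $X_1=\Delta C(\Tf)(1/\Tf-1/T)$, and (\ref{Gibbs}) can be written as
\[
\frac{dS}{dH}=\frac{x(t)}{T}+\frac{1-x(t)}{\Tf},\qquad 1-x(t)\equiv\Delta C(\Tf)\,\frac{d\Tf}{dH}.
\]
This is the decomposition of the inverse instantaneous temperature found in \cite{G1}. Thus (\ref{Gibbs}) extends that relation to a glass with memory. We also note that $\sigma$ stays non-negative if the $g_k$ are replaced by arbitrary non-negative functions of time. The entropy therefore survives when each bond of the ladder has its own clock.

\section{Additivity and the Uniqueness of the Entropy\label{S4}}

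The second law alone does not fix the free energy of a material with memory \cite{Breuer,Willems}. We now show that the ambiguity disappears when the same prescription is to serve for all materials.

Fix a finite spectrum. By a \emph{rule} we mean an assignment of an admissible $A'[\mu](\theta)$ to every smooth weight $\mu\geq0$, as a function of the states $\theta$ that histories can reach. We impose two requirements.

\begin{enumerate}
\item \emph{Additivity.} Two samples with the same $\Tf$ form one sample whose enthalpy is the sum of theirs. Their entropies should add, so $A'[\mu_1+\mu_2]=A'[\mu_1]+A'[\mu_2]$.

\item \emph{Scale covariance.} Let $\phi(T)=T_*+\lambda(T-T_*)$, with $T_*\in I$ and $0<\lambda<1$. For a weight that vanishes near the edge of the square, put $\mu^\phi(\phi a,\phi b)=\lambda^{-2}\mu(a,b)$, and $\mu^\phi=0$ elsewhere. This change leaves both (\ref{TN2}) and $\int R\,dT$ unaltered. The rule should not introduce a temperature scale of its own, so $A'[\mu^\phi](\phi\theta)=A'[\mu](\theta)$.
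\end{enumerate}
The rule (\ref{A}) meets both requirements.

The idea of the proof is that the entropy production (\ref{sigma}) involves $\mu$ only on $\Gamma$. If $\mu$ is concentrated near one point and $\Gamma$ avoids that point, the process is reversible. We first show that such processes exist, allowing $T$ for the moment to take any real value.

Fix a point $(a,b)$ with $a\neq b$, and use as coordinates of the state
\[
v_0=\theta_0-a,\qquad v_k=b_k(a)-b\quad(1\leq k\leq n).
\]
With the constant $v_{n+1}=a-b$, we have $v_k-v_{k+1}=f_k(\theta_k-a)$ for $1\leq k\leq n$. Since $\dot v_k=J_k$, it follows that
\begin{equation}
\dot v_k=\alpha_k^-v_{k-1}-d_kv_k+\alpha_k^+v_{k+1},\qquad 1\leq k\leq n,\label{v}
\end{equation}
with positive constant coefficients. Edge $k$ of $\Gamma$ contains $(a,b)$ exactly when $v_k=0$ and $a$ lies between $\theta_k$ and $\theta_{k-1}$. This is equivalent to $v_k=0$ and $v_{k-1}v_{k+1}\geq0$.

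Call a list $(v_j,\dots,v_n)$ \emph{clear} if, for each $k$ with $j<k\leq n$, $v_k=0$ implies $v_{k-1}v_{k+1}<0$. This is an open condition. For $j=0$ it says that $\Gamma$ avoids $(a,b)$. We claim that, given two such lists without zero entries, there is a smooth function $v_j(\xi)$ on $[0,1]$ that drives the first list into the second through (\ref{v}), keeping it clear throughout.

For $j=n$ there is nothing to prove. Assume the claim for some $j\geq1$, and take the function $v_j$ that it provides. Uniformly small changes of $v_j$ preserve clearness. Fix an interior subinterval on which $v_j$ stays away from zero, and make four such changes, none of which alters the end values of $v_j$.

\begin{enumerate}
\item Replace $v_j$ by a nearby polynomial, so that it has finitely many zeros.
\item Reparametrize it slightly near each zero, so that $\dot v_j=0$ there.
\item Adjust $\dot v_j$ at the two ends, without creating zeros, to the values that (\ref{v}) requires for the prescribed end values of $v_{j-1}$, $v_j$ and $v_{j+1}$.
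\item Restore the final values of $v_{j+1},\dots,v_n$ by a small change on the fixed subinterval. This is possible because a linear chain with all $\alpha_k^->0$ is controllable on every interval.
\end{enumerate}
Now define $v_{j-1}$ by solving (\ref{v}) with $k=j$. At a zero of $v_j$ we have $v_{j+1}\neq0$, by clearness if $j<n$ and by $a\neq b$ if $j=n$. There $\alpha_j^-v_{j-1}=-\alpha_j^+v_{j+1}$, so $v_{j-1}v_{j+1}<0$. The longer list is thus clear, and the claim follows for all $j$ down to $0$.

Let $\theta$ be a reachable state. Take a point $(a,b)$ of the open square that lies neither on the diagonal nor on any of the lines $v_0=0,\dots,v_n=0$ determined by $\theta$. Choose an equilibrium state whose $v_k$ are also nonzero. By the claim, there is a process leading from that equilibrium to $\theta$ and back during which $\Gamma$ avoids $(a,b)$. By compactness it avoids a neighborhood $\mathcal U$ of this point.

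Let $\mu$ be supported in $\mathcal U$. The process may leave $I$, but a suitable contraction $\phi$ brings it inside. Along the contracted process, $\sigma=0$ for the weight $\mu^\phi$. Hence $\int R\,dT$ equals $A[\mu^\phi](\phi\theta)$ on the outward leg and its negative on the return leg. Applying (\ref{law}) to $A'$ on the two legs gives $A'\leq A$ and $A'\geq A$ at $\phi\theta$. By covariance, $A'[\mu](\theta)=A[\mu](\theta)$.

For a general weight, write $\mu=\chi\mu+(1-\chi)\mu$. Here $0\leq\chi\leq1$ is smooth and vanishes near the excluded lines and the edge of the square. A partition of unity splits $\chi\mu$ into finitely many pieces of the kind just treated, so the two rules agree on it. For the remainder, both rules lie between $0$ and its $\int R\,dT$ along a fixed history leading to $\theta$. As $\chi$ increases to $1$ off the excluded set, this integral tends to zero by dominated convergence. This completes the proof of our second result.

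\medskip\noindent\textbf{Result 2.} \emph{For a finite spectrum, (\ref{S}) is the only additive and scale-covariant rule that gives an admissible entropy for every material with $\partial H/\partial\Tf\geq0$.}\medskip

For constant $\Delta C$, for instance, the configurational entropy so selected is $\Delta C\sum_kf_k\ln\theta_k$. It is built from the temperatures of the layers in series.

\section{Relaxation Functions Allowed by the Second Law\label{S5}}

We next ask whether complete monotonicity is needed. Let $T=T_*+u(\xi)$ be a piecewise constant cycle, and write $\Tf=T_*+y(\xi)$. In this section $a$ and $b$ are also measured from $T_*$. Adding a function of $T$ alone to $R$ does not change $\mathcal W$. We may therefore replace $R(a,y)$ by $\frac12\int\mu(a,b)\sgn(b-y)\,db$, which gives
\begin{equation}
\mathcal W=\iint\mu(a,b)\,W(a,b)\,da\,db,\qquad W(a,b)=\frac12\sum e\,\sgn(y-b).\label{wind}
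\end{equation}
The sum runs over the jumps of $u$ across the level $a$, and $e=\sgn(u-a)$ just before the jump. The number $W$ is the winding number of the loop $(u,y)$ about $(a,b)$. This is the link with Loewner's theorem. As our cycles start from equilibrium and are not periodic, we give a direct argument for the part that we need.

By a theorem of Bernstein and Widder \cite{Widder}, a continuous function $m$ on $(0,\infty)$ for which all matrices $m(s_i+s_j)$ are positive semidefinite is a positive mixture of exponentials $e^{-rs}$ with real $r$. Integrability of $m$ forces $r>0$. So if $M$ is not completely monotone, there are points $0<s_1<\dots<s_N$ for which this matrix has a negative eigenvalue. Take $N$ as small as possible. The eigenvector $(c_i)$ then has no zero entry. Let $e_i=\sgn c_i$, and let $\nu$ be the number of sign changes in this sequence.

Apply pulses $u=c_i$ on the short intervals $[-s_i,-s_i+\epsilon]$. Their contribution to $y(s_j)$ is $\epsilon\sum_im(s_i+s_j)c_i+o(\epsilon)$, which has the sign $-e_j$ for small $\epsilon$. Fix such an $\epsilon$. Choose $\eta>0$ so that all these contributions, and all $c_i$, exceed $8\eta$ in magnitude, and put $(a,b)=-e_N(\eta,4\eta)$. Outside the pulses we give $u$ one of two values: $0$, which lies on the side $e_N$ of $a$, or $2a$, which lies on the other side. These values change $y$ by at most $2\eta$. The cycle has three parts.

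\begin{enumerate}
\item Start at $u=0$. After each pulse, stay on the side of that pulse. This makes $\nu$ crossings, each adding at most $\frac12$ to $W$, and ends on the side $e_1$.
\item At each time $s_j$, switch to the side $-e_j$ unless $u$ is already there. This makes $\nu+1$ crossings. At each of them $\sgn(y-b)=-e_j$, so each adds $-\frac12$.
\item Wait until $|y|<3\eta$, and return to $u=0$. This crossing leaves the side $-e_N$ while $\sgn(y-b)=e_N$, so it adds $-\frac12$.
\end{enumerate}
Thus $W\leq-1$ at $(a,b)$, and the same count holds at all nearby points. Multiplying $u$ by a small factor fits the cycle into any window. A smooth weight $\mu>0$ that is sufficiently concentrated near the rescaled point then gives $\mathcal W<0$. Every such weight comes from a material through (\ref{Rmu}). Adding a large multiple of $T$ to $H$ makes its glassy heat capacity positive without changing $\mu$.

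This argument chooses the material to suit $M$. For the Kohlrausch function $M=\exp(-\xi^\beta)$, we can decide the matter for a \emph{given} additive material. If $0<\beta\leq1$, then $M$ is completely monotone \cite{Pollard} and Result 1 applies.

If $\beta>1$, then $m(0)=0$ and $m'$ is integrable, so $\dot\Tf=\int_0^\infty m'(s)\,T(\xi-s)\,ds$. Consider the cycle
\[
T=T_*+\delta+\kappa\,q_N(\xi)\quad(0<\xi<1),\qquad T=T_*\quad\text{otherwise},
\]
where $q_N=\pm1$ is a square wave with $N$ periods, and $\delta,\kappa>0$ are small enough to keep $T$ in $I$. As $N\to\infty$, the contribution of $q_N$ to $\Tf$ tends to zero uniformly, and its contribution to $\dot\Tf$ tends to zero in $L^1$. Both facts follow by approximating $m$ and $m'$ in $L^1$ by smooth functions of compact support and integrating by parts. In $\mathcal W=-\int\Delta C(\Tf)\,\dot\Tf\,d\xi/T$, the square wave thus survives only through the average of $1/T$. With $T'=T_*+\delta$, we find
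\begin{equation}
\lim_{N\to\infty}\mathcal W=\mathcal W_0-\frac{\kappa^2}{T'(T'^2-\kappa^2)}\Bigl[h\bigl(T_*+\delta(1-e^{-1})\bigr)-h(T_*)\Bigr].\label{compressed}
\end{equation}
Here $\mathcal W_0$ belongs to the cycle with $\kappa=0$, and it is $O(\delta^2)$ by (\ref{Rmu}) and (\ref{Clausius}). The second term is of first order in $\delta$. At fixed $\kappa$, small $\delta$ and large $N$, we therefore have $\mathcal W<0$. Together with Result 1, these two constructions establish the following.

\medskip\noindent\textbf{Result 3.} \emph{Fix any window and any clock. (a) Every material with positive $\partial H/\partial T$ and $\partial H/\partial\Tf$ has an admissible entropy if and only if $M$ is completely monotone. (b) For any given additive material, the Kohlrausch function admits an entropy if and only if $\beta\leq1$. In both cases, failure means that some cycle violates the Clausius inequality.}\medskip

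Linear response does not reveal (b). It requires only $\int_0^\infty M(\xi)\cos\omega\xi\,d\xi\geq0$, which holds up to $\beta=2$ because these transforms are the symmetric stable densities. We stress that (b) concerns the kernel in material time. It does not forbid the compressed decays seen in laboratory time after large upward jumps \cite{Dyre}.

\section{A Common Fictive Temperature for Enthalpy and Volume\label{S6}}

We now let the pressure $P$ vary and examine the proposal \cite{G1} that one fictive temperature serves for both energy and volume. Let $\Theta(T,P)$ be the equilibrium value of $\Tf$, a smooth function with $\partial\Theta/\partial T>0$. We use $(\Theta,P)$ as coordinates on a rectangle, with $\Theta\in I$. The enthalpy and the volume $V$ are smooth functions of $\Theta$, $P$ and $\Tf$, and $\Tf$ obeys (\ref{TN2}) with $\Theta$ in place of $T$. Their values at $\Tf=\Theta$ derive from an equilibrium Gibbs free energy. The clock may depend on all three variables.

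The heat is now $dH-V\,dP$. In (\ref{law}) and (\ref{Clausius}), $R\,dT$ is replaced by
\begin{equation}
\omega=-\frac{H-H_\eq}{T^2}\,dT+\frac{V-V_\eq}{T}\,dP\equiv R\,d\Theta+K\,dP.\label{omega}
\end{equation}
Both $R$ and $K$ vanish at $\Tf=\Theta$. We call the relaxation \emph{stretched} if $M$ is completely monotone and
\begin{equation}
[1-M(\epsilon)]/\epsilon\to\infty\qquad(\epsilon\to0),\label{stretched}
\end{equation}
as is the case for every Kohlrausch function with $\beta<1$. Assume this, and assume that $\mathcal W\geq0$ for all cycles.

Take two points $(\Theta_1,P_1)$ and $(\Theta_2,P_2)$ with $\Theta_1>\Theta_2$. Let $D(b)$ be the integral of $\omega$ along the segment from the second to the first, at fixed $\Tf=b$. We show that $D'(b)\leq0$ for every $b\in I$.

Suppose instead that $D'(b)>0$. Start from equilibrium at $\Theta=b$ and jump to the second point. Then perform $N$ periods, each consisting of a jump to the first point, a wait $\epsilon$, a jump back, and another wait $\epsilon$. Finally return to the start. Keep the total duration $\ell=2N\epsilon$ fixed. Since $|\Tf-b|\leq(T_+-T_-)[1-M(\ell)]$, we can choose $\ell$ so small that $D'(\Tf)\geq D_0>0$ throughout. Each period adds $D(b_-)-D(b_+)$ to $\mathcal W$, where $b_-$ and $b_+$ are the values of $\Tf$ before and after its first wait. The initial and final jumps add a bounded amount.

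During the oscillation, $\Theta$ is a constant plus a square wave of amplitude $\kappa=(\Theta_1-\Theta_2)/2$. The response of $\Tf$ to the constant has total variation less than $T_+-T_-$. In the response to the square wave, the mode of rate $r$ starts at $y=0$, and one period maps $y$ to
\[
e^{-2r\epsilon}y-\kappa(1-e^{-r\epsilon})^2.
\]
So $y\leq0$ at the start of each period, and $y$ rises by at least $\kappa(1-e^{-r\epsilon})$ during the first wait. Averaging over the spectrum and summing over the periods, we obtain
\[
\mathcal W\leq C-D_0\,\kappa\,\ell\,\frac{1-M(\epsilon)}{2\epsilon},
\]
with $C$ independent of $N$. By (\ref{stretched}), this is negative for large $N$, a contradiction.

Applied to short segments, $D'\leq0$ says that
\[
\frac{\partial R}{\partial\Tf}\,d\Theta+\frac{\partial K}{\partial\Tf}\,dP\leq0
\]
for $d\Theta>0$ and every $dP$. Hence $\partial R/\partial\Tf\leq0$ and $\partial K/\partial\Tf=0$. As $K$ vanishes at $\Tf=\Theta$, it vanishes identically.

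Next, start from equilibrium at $\Theta=b$ and run any closed loop in the $(\Theta,P)$ plane so fast that $\Tf$ stays at $b$. The loop can be run in either direction, so $\oint\omega=0$ at fixed $\Tf$. It follows that $\partial R/\partial P=\partial K/\partial\Theta=0$.

Conversely, suppose that $K=0$, that $R$ is independent of $P$, and that $\mu=-\partial R/\partial\Tf\geq0$. Then $\omega=R(\Theta,\Tf)\,d\Theta$. The construction of $A$ in Sect.~\ref{S3} applies unchanged with $\theta_0=\Theta$, and yields an admissible entropy. Writing out $K$ and $R$ from (\ref{omega}), we arrive at our last result.

\medskip\noindent\textbf{Result 4.} \emph{For stretched relaxation, a common fictive temperature for enthalpy and volume satisfies the Clausius inequality for all cycles if and only if, in every state,}
\begin{gather}
V-V_\eq=\frac1T\Bigl(\frac{\partial T}{\partial P}\Bigr)_\Theta(H-H_\eq),\label{c1}\\
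\frac{H-H_\eq}{T^2}\Bigl(\frac{\partial T}{\partial\Theta}\Bigr)_P\ \text{\emph{depends only on $\Theta$ and $\Tf$}},\label{c2}
\end{gather}
\emph{and $\partial H/\partial\Tf\geq0$. When these conditions hold, an admissible entropy exists.}\medskip

Near equilibrium, (\ref{c1}) reduces to the classical statement that a single order parameter gives a Prigogine-Defay ratio of unity \cite{DJ,Ellegaard}. Condition (\ref{c2}) is a further restriction. Differentiate it with respect to $\Tf$ at $\Tf=\Theta$, and use $\Delta C_P=(\partial H/\partial\Tf)(\partial\Theta/\partial T)_P$ for the relaxing part of the heat capacity. We find that
\begin{equation}
\Delta C_P\Bigl(\frac{\partial\ln T}{\partial\Theta}\Bigr)_P^2\quad\text{is constant along each line of constant }\Theta.\label{inv}
\end{equation}
If the equilibrium relaxation time $\tau$ is a strictly monotone function of $\Theta$ alone, this says that $(\partial\ln\tau/\partial\ln T)_P^2/\Delta C_P$ does not change along the glass transition line. That can be tested with equilibrium data. The simple choice of a constant $\Delta C_P$ with $\Theta=T-\zeta P$, $\zeta\neq0$, violates (\ref{inv}).

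The extra restriction is caused by the stretching. For a single exponential, take $A=\frac12\psi(P)(\Theta-\Tf)^2$ and let $\omega$ be its differential at fixed $\Tf$. The second law then holds for any positive function $\psi$. For stretched relaxation, the same $\omega$ is allowed only if $\psi$ is constant.

\section{Conclusions}

The TN equations with a positive relaxation spectrum obey the second law for every thermal history, whatever the clock and whatever the heat capacities, provided that the enthalpy does not decrease with $\Tf$. For a finite spectrum, the entropy is the integral (\ref{S}) along a path of successive freezing, and it is the only additive and scale-covariant choice. Compressed Kohlrausch kernels are excluded in every temperature window. A common fictive temperature for energy and volume is not automatic once the pressure varies. For stretched relaxation it requires (\ref{c1}) and (\ref{c2}).

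For continuous spectra we have proved existence and the bounds (\ref{bounds}), but not a closed form or uniqueness. Our results concern the thermodynamics of the TN equations. Their accuracy for a particular glass is a separate question, and its limits are under active study \cite{Amari,Rykner}.

It remains to compare with other approaches. In \cite{G1,G2} the entropy is assumed from the outset to be a function of suitable variables. Here the relaxation law is given and the entropy is derived from it. The quadratic form $\mathcal V$ in (\ref{bounds}) is the familiar storage function of a linear relaxation system \cite{Willems,Chaffey}, and (\ref{A}) is its nonlinear extension. The statements about cycles in Results 1 and 3(a) are thermodynamic counterparts of Loewner's theorem \cite{Loewner}. That theorem does not supply an entropy, its uniqueness, or Results 3(b) and 4. Weighted loop areas also appear in Angeli's work on feedback systems \cite{Angeli}, and sign patterns and Lyapunov functions are standard tools for tridiagonal chains \cite{Smillie,Fiedler}. Finally, isomorph theory derives the invariance of aging along special lines in the phase diagram from a scaling property of the potential energy \cite{Gnan,DyreIso}. Result 4 obtains an invariance of this kind from the second law, given a single fictive temperature and stretched relaxation.

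\end{document}
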